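\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathcal{Q}}
\DeclareMathOperator{\credit}{credit}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\val}{val}

\title{A short proof of ratio $1.5$ for tree augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sf Tree Augmentation Problem} ({\sf TAP}) one must make a tree $2$-edge-connected by adding as few
links as possible from a given set. Kortsarz and Nutov proved that {\sf TAP} has approximation ratio $1.5$,
using a matching lower bound and a long analysis of small subtrees. Later, Traub and Zenklusen obtained ratio
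$1.5+\varepsilon$, even with weights, using local search and a decomposition theorem.
We show that for {\sf TAP} their local search needs neither the decomposition theorem nor the $\varepsilon$:
by a short counting argument, a minimal improving set has at most three links through any node.
The result is an elementary and self-contained proof of the ratio $1.5$, with no case analysis.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction} \label{s:intro}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Problem definition and our result}

A graph is {\em $2$-edge-connected} if it is connected and stays connected when any one edge is deleted.
Suppose that we want to make a connected graph $2$-edge-connected by adding the fewest possible edges
from a given set of candidates, called {\em links}.
Shrinking each $2$-edge-connected component to a node does not change which link sets are feasible,
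and it turns the graph into a tree. This leads to the following problem.

\begin{center}\fbox{\begin{minipage}{0.95\textwidth}
{\sf Tree Augmentation Problem} ({\sf TAP}) \\
{\em Instance:} \ A tree $T=(V,\mathcal{E})$ with $n \geq 2$ nodes, and a set $E$ of $m$ links between its nodes. \\
{\em Objective:} Among the sets $F \subseteq E$ for which $T \cup F$ is $2$-edge-connected, find a smallest one.
\end{minipage}}\end{center}

Frederickson and J\'aJ\'a \cite{FJ} obtained ratio $2$ for {\sf TAP}, and Nagamochi \cite{N} lowered it to
$1.875+\varepsilon$. Even, Feldman, Kortsarz, and Nutov outlined ratio $1.5$ in \cite{EFKN1} and gave a full proof of
ratio $1.8$ in \cite{EFKN2}. The next theorem was established by Kortsarz and Nutov \cite{KN}, who also describe its history.
Our contribution is a much shorter proof.

\begin{theorem} \label{t:main}
There is a deterministic polynomial time algorithm for {\sf TAP} whose solution has at most $1.5$ times as many links
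as an optimal one.
\end{theorem}

The algorithm is the local search of Traub and Zenklusen \cite{TZ2}, restricted to moves that add at most three links
through each node. The new ingredient is Lemma~\ref{l:thin}, which says that if an improving move exists at all,
then one of this restricted form exists. Everything we use is proved below.

\subsection{Related work}

Ratio $1.5+\varepsilon$ for {\sf TAP} was proved against a semidefinite relaxation by Cheriyan and Gao \cite{CG},
and against a linear relaxation by Fiorini, Gro{\ss}, K\"onemann, and Sanit\`a \cite{FGKS}, who built on work of
Adjiashvili \cite{A}. More elaborate rounding methods give ratios $1.458$ \cite{GKZ} and $1.393$ \cite{CTZ}.
A recent preprint of Kortsarz \cite{K} announces ratio $4/3$; like \cite{KN}, it relies on a matching lower bound
and a case analysis of subtrees. The ratios below $1.5$ imply Theorem~\ref{t:main}, but by considerably longer arguments.

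For {\sf Weighted TAP}, Cohen and Nutov \cite{CN} achieved ratio $1+\ln 2$ on trees of constant radius by
repeatedly improving a solution made of disjoint vertical paths.
Traub and Zenklusen \cite{TZ1} reached $1+\ln 2+\varepsilon$ on all trees. For this they introduced thin link sets,
a dynamic program that optimizes over them, and a theorem that approximately decomposes any solution into thin sets.
In \cite{TZ2} they combined these tools with a potential function to get ratio $1.5+\varepsilon$.
These two papers are the closest to ours, and we compare the proofs at the end of Section~\ref{s:algo}.
A randomized $1.49$-approximation based on a strong linear relaxation was given recently in \cite{CDKS}.

\subsection{Organization}

Section~\ref{s:prelim} describes how a solution is represented by vertical paths.
Section~\ref{s:lb} contains the main argument, a lower bound on the optimum that holds at every local optimum.
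Section~\ref{s:algo} gives the algorithm, assuming a lemma on finding local moves, and Section~\ref{s:dp} proves that lemma.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: vertical paths and witnessed covers} \label{s:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a link $\ell$, let $P(\ell)$ be the path of $T$ that joins its two (distinct) ends.
We say that $\ell$ {\em covers} the edges of $P(\ell)$ and {\em passes through} the nodes of $P(\ell)$, including the ends.
For $C \subseteq E$, let $T(C)$ be the union of the paths $P(\ell)$, $\ell \in C$.
The set $C$ {\em covers} an edge or a subgraph of $T$ if $T(C)$ contains it.
A tree edge is a bridge of $T \cup C$ exactly when $C$ does not cover it, so $C$ is feasible if and only if it covers $T$.
We assume that $E$ is feasible, and we let $F$ be an optimal solution.

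Root $T$ at an arbitrary node $r$, and for $v \neq r$ let $e_v$ be the edge from $v$ to its parent.
A {\em subtree} is any connected subgraph of $T$, and its {\em top} is its node nearest to $r$.
A {\em vertical path} is a path from a node to a proper ancestor of it; its {\em bottom edge} is its edge farthest from $r$.
Cutting $P(\ell)$ at its top gives one or two vertical paths, the {\em legs} of $\ell$.

\begin{claim} \label{c:exit}
Let $S$ be a subtree with top $t$, and let $Q$ be a vertical path whose bottom edge lies in $S$.
If $S$ does not contain $Q$, then $t \neq r$ and $Q$ contains $e_t$.
\end{claim}
\begin{proof}
Walk from the bottom edge of $Q$ towards $r$. Since $S$ is connected, the walk stays in $S$ until it reaches $t$.
Hence $Q$ can leave $S$ only by $e_t$.
\end{proof}

\begin{definition}[witnessed cover, piece] \label{d:cover}
A {\em witnessed cover} $(I,\QQ)$ consists of a link set $I \subseteq E$ and a family $\QQ$ of vertical paths
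(repetitions allowed), called {\em pieces}, whose union is $T$.
Each piece has a single {\em owner}, which is a link of $I$ that covers all its edges,
and each link of $I$ owns one or two pieces.
The witnessed cover is {\em disjoint} if no two pieces share an edge.
\end{definition}

The set $I$ of a witnessed cover is feasible. Conversely, a feasible link set becomes a witnessed cover when
each link is made the owner of its legs.
The following standard operation (see \cite{CN,TZ2}) is called {\em trimming}.

\begin{claim} \label{c:trim}
A witnessed cover can be made disjoint in time $O(nm)$, without increasing $|I|$ or $|\QQ|$.
\end{claim}
\begin{proof}
List the pieces as $Q_1,Q_2,\ldots$ by nondecreasing distance of their tops from $r$,
and keep each tree edge only in the first piece that contains it.
If an edge of $Q_j$ lies in $Q_i$ with $i<j$, then so do all the edges of $Q_j$ above it,
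since both paths continue towards $r$ and $Q_i$ goes at least as far.
So the edges kept in $Q_j$, if any, form a vertical path.
Discard the pieces that keep no edge, and then the links that own no piece.
There are at most $2m$ pieces, each with fewer than $n$ edges, which gives the time bound.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The credit scheme and the lower bound} \label{s:lb}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a disjoint witnessed cover $(I,\QQ)$.
Every link of $I$ divides $2$ units of {\em credit} equally among its pieces.
Thus each piece has credit $1$ or $2$, and the total credit is $2|I|$.
For $C \subseteq E$, let $\credit(C)$ be the total credit of the pieces that $C$ covers, and let
$$
\gain(C)=\credit(C)-3|C| \ .
$$
Note that a piece counts only if all its edges are covered, possibly by several links of $C$ together.
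Note also that gains are integers.

\begin{definition}[improving set, thin set]
A set $C \subseteq E$ is {\em improving} if $\gain(C)>0$.
It is {\em thin} if at most three of its links pass through any one node.
\end{definition}

\begin{lemma} \label{l:thin}
Every inclusion minimal improving set is thin.
\end{lemma}
\begin{proof}
Let $C$ be an inclusion minimal improving set.
The path of each link of $C$, and each piece covered by $C$, lies in a single component of $T(C)$.
So $\gain(C)$ is the sum of the gains of the link sets of these components, and one of these link sets is improving.
By minimality, $T(C)$ is connected. Let $t$ be its top.

Suppose that four links of $C$ pass through a node $v$.
Put them in four different classes $C_0,C_1,C_2,C_3$, and extend the classes to a partition of $C$ as follows.
As long as some links of $C$ are unplaced, the connectivity of $T(C)$ gives an unplaced link and a placed link
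that pass through a common node; add the former to the class of the latter.
In the end every $T(C_i)$ is a subtree that contains $v$. Number the classes so that $T(C_0)$ contains $t$.

Let $B_i=C \setminus C_i$ for $i=0,1,2,3$. These are proper subsets of $C$, and
\begin{equation} \label{e:size}
\sum_{i=0}^3 |B_i| = 3|C| \ .
\end{equation}
Each $T(B_i)$ is a subtree, being a union of three subtrees that contain $v$.

Consider a piece $Q$ covered by $C$. Its bottom edge is covered by some class, and hence by at least three of the four sets $B_i$.
Apply Claim~\ref{c:exit} to $Q$ and $T(B_i)$, for each such $B_i$.
\begin{itemize}
\item
If $i \neq 0$, the top of $T(B_i)$ is $t$. As $Q$ lies in $T(C)$, it does not go above $t$. So $B_i$ covers $Q$.
\item
If $i=0$, then $B_0$ covers $Q$ unless $Q$ contains the edge just above the top of $T(B_0)$.
The pieces are edge-disjoint, so this exception applies to at most one piece.
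\end{itemize}
Thus every piece covered by $C$ is covered by at least three of the sets $B_i$, apart from at most one piece,
which is covered by at least two. That piece has credit at most $2$, so
\begin{equation} \label{e:credit}
\sum_{i=0}^3 \credit(B_i) \geq 3\credit(C)-2 \ .
\end{equation}
From (\ref{e:size}), (\ref{e:credit}), and $\gain(C) \geq 1$ we obtain
$$
\sum_{i=0}^3 \gain(B_i) \geq 3\gain(C)-2 \geq 1 \ .
$$
Hence some $B_i$ is improving, contrary to the minimality of $C$.
\end{proof}

\begin{corollary} \label{c:lb}
If no thin set is improving, then $\frac{3}{2}|F| \geq |I|$.
\end{corollary}
\begin{proof}
Every improving set contains an inclusion minimal one, so by Lemma~\ref{l:thin} no set is improving.
Since $F$ covers all the pieces, we get $0 \geq \gain(F)=2|I|-3|F|$.
\end{proof}

In view of Corollary~\ref{c:lb}, Theorem~\ref{t:main} is a consequence of the following.

\begin{theorem} \label{t:local}
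A disjoint witnessed cover for which no thin set is improving can be computed in time $O(n^2m^3)$.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The algorithm} \label{s:algo}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The algorithm repeatedly exchanges a thin improving set for the pieces it covers.
Such a set is found by dynamic programming; the next lemma is proved in Section~\ref{s:dp}.

\begin{lemma} \label{l:dp}
Given a disjoint witnessed cover, a thin set of maximum gain can be computed in time $O(nm^3)$.
\end{lemma}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{{\sc Thin-Exchange}$(T,E)$} \label{alg:main}
Set $I \gets E$, let every link own its legs, and trim.\;
\While{there is a thin improving set $C$}
{
Delete the pieces that $C$ covers, and then the links of $I$ that own no piece.\;
Add the links of $C$ to $I$, and add their legs to $\QQ$ as their pieces.\;
Trim, and recompute the credits.\;
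}
\Return{$(I,\QQ)$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{t:local}]
A link covers its own pieces, so no link of $C$ is in $I$ after line~3.
Hence after line~4 every link of $I$ owns one or two pieces.
The legs added in line~4 contain all the edges of the pieces deleted in line~3.
So $(I,\QQ)$ is again a witnessed cover, and line~5 makes it disjoint.

To bound the number of iterations, consider the potential
$$
\Phi=|I|+|\QQ| \ .
$$
Credits and gains below refer to the start of an iteration.
Each piece deleted in line~3 lowers $|\QQ|$ by $1$.
If it has credit $2$, then it is the only piece of its owner, so it also lowers $|I|$ by $1$.
Thus line~3 lowers $\Phi$ by at least $\credit(C)$.
Line~4 adds $|C|$ links and at most $2|C|$ pieces, and line~5 does not raise $\Phi$, by Claim~\ref{c:trim}.
Altogether, $\Phi$ drops by at least $\credit(C)-3|C|=\gain(C) \geq 1$.

Every disjoint witnessed cover has $|I| \leq |\QQ| \leq n-1$, so there are fewer than $2n$ iterations.
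Each takes time $O(nm^3)$, by Lemma~\ref{l:dp} and Claim~\ref{c:trim}.
\end{proof}

Let us say how this proof relates to the earlier ones.
The pieces, their credits, the exchange step, and the potential are those of Traub and Zenklusen \cite{TZ2},
specialized to unit weights, with credits and potential scaled by $2$.
Our thin sets are the $3$-thin sets of \cite{TZ1}, and Lemma~\ref{l:dp} is a version of the dynamic program
given there; we prove it for completeness.

The difference lies in the lower bound. In \cite{TZ1,TZ2} an optimal solution is split into $O(1/\varepsilon)$-thin sets
by the decomposition theorem, which is the main technical step of that approach and which gives up an $\varepsilon$ fraction
of the credit. To round the resulting bound down to $1.5|F|$ one would need $\varepsilon$ of order $1/|F|$,
and then the dynamic program is no longer polynomial.
Lemma~\ref{l:thin} replaces the decomposition theorem and loses nothing.
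This is where we use unit weights: a positive gain is at least $1$, while the single exceptional piece is worth at most $2$.

From the proof of Kortsarz and Nutov \cite{KN} we keep only the language of credits.
We need no matching, no contractions, and no classification of twin links, locked leaves, or deficient trees.
The only property of $F$ that we use is that it covers $T$. We have not tried to optimize the running time.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Lemma~\ref{l:dp}} \label{s:dp}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We describe a thin set by recording at each node $v$ the links that pass through $v$,
and one bit that says whether we collect the credit of the piece containing $e_v$.

A {\em label} of $v$ is a pair $(K,b)$, where $K$ is a set of at most three links passing through $v$, and $b \in \{0,1\}$.
We allow $b=1$ only if $v \neq r$ and $K$ covers $e_v$. Each node has $O(m^3)$ labels.
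A label $(K,b)$ of $v$ and a label $(K',b')$ of a child $u$ of $v$ {\em agree} if:
\begin{itemize}
\item[(i)] every link that covers $e_u$ belongs to both of $K,K'$ or to neither; and
\item[(ii)] $b=b'$ whenever $v \neq r$ and $e_u,e_v$ lie in the same piece.
\end{itemize}
A {\em labeling} gives every node $v$ a label $(K_v,b_v)$ so that the labels of every parent and child agree.
Let $c_v$ be the credit of the piece whose bottom edge is $e_v$, and let $c_v=0$ if there is no such piece or if $v=r$.
The {\em value} of a labeling is $\sum_{v \in V} \val_v(K_v,b_v)$, where
$$
\val_v(K,b)=b \cdot c_v-3\,|\{\ell \in K: v \mbox{ is the top of } P(\ell)\}| \ .
$$

\begin{claim} \label{c:label}
For every thin set $C$ there is a labeling of value $\gain(C)$.
Conversely, for every labeling, the set $C=\bigcup_{v} K_v$ is thin and its gain is at least the value of the labeling.
\end{claim}
\begin{proof}
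Given a thin set $C$, let $K_v$ be the set of its links passing through $v$,
and let $b_v=1$ exactly when $v \neq r$ and $C$ covers the piece containing $e_v$. This is a labeling.
Its value counts the credit of each covered piece once, at the bottom edge, and charges $3$ for each link of $C$ once,
at the top of its path. So the value is $\gain(C)$.

Now take any labeling. By (i), a link that is in the label of one node of its path is in the labels of all nodes of its path.
Hence $K_v$ is precisely the set of links of $C$ passing through $v$. So $C$ is thin, and the total charge for links is $3|C|$.
By (ii), the bit $b_v$ is the same for all edges $e_v$ of one piece, and if this bit is $1$ then $C$ covers the piece.
Therefore $\sum_v b_vc_v \leq \credit(C)$.
\end{proof}

By Claim~\ref{c:label}, it suffices to find a labeling of maximum value.
For a label $\lambda$ of $v$, let $f(v,\lambda)$ be the maximum total value of agreeing labels on $v$ and its descendants,
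given that $v$ has label $\lambda$. With $\max \emptyset=-\infty$, we have
$$
f(v,\lambda)=\val_v(\lambda)+\sum_{u \text{ child of } v} \max\{f(u,\mu): \mu \mbox{ is a label of } u \mbox{ that agrees with } \lambda\} \ .
$$
We evaluate this recurrence from the leaves upwards. The maximum value of a labeling is $\max_\lambda f(r,\lambda)$,
and following the maximizers down from $r$ recovers a labeling that attains it.

Agreement depends on $\mu=(K',b')$ only through $b'$ and the set of links of $K'$ that cover $e_u$.
One pass over the labels of $u$ tabulates the largest $f(u,\mu)$ for each such pair,
after which each $\lambda$ needs at most two table lookups.
The time is thus $O(m^3)$ per tree edge, and $O(nm^3)$ in total.
This proves Lemma~\ref{l:dp}, and with it Theorem~\ref{t:main}.

\begin{thebibliography}{99}
\small

\bibitem{A}
D.~Adjiashvili.
Beating approximation factor two for weighted tree augmentation with bounded costs.
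In {\em SODA}, 2017.

\bibitem{CTZ}
F.~Cecchetto, V.~Traub, and R.~Zenklusen.
Bridging the gap between tree and connectivity augmentation: unified and stronger approaches.
In {\em STOC}, 2021.

\bibitem{CG}
J.~Cheriyan and Z.~Gao.
Approximating (unweighted) tree augmentation via lift-and-project, part~II.
{\em Algorithmica} 80, 2018. arXiv:1507.01309.

\bibitem{CN}
N.~Cohen and Z.~Nutov.
A $(1+\ln 2)$-approximation algorithm for minimum-cost $2$-edge-connectivity augmentation of trees with constant radius.
{\em Theoretical Computer Science} 489--490, 2013.

\bibitem{CDKS}
V.~Cohen-Addad, M.~Drygala, N.~Klein, and O.~Svensson.
A strong linear programming relaxation for weighted tree augmentation.
arXiv:2603.29582, 2026.

\bibitem{EFKN1}
G.~Even, J.~Feldman, G.~Kortsarz, and Z.~Nutov.
A $3/2$-approximation algorithm for augmenting the edge-connectivity of a graph from 1 to 2 using a subset of a given edge set.
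In {\em APPROX}, 2001.

\bibitem{EFKN2}
G.~Even, J.~Feldman, G.~Kortsarz, and Z.~Nutov.
A $1.8$ approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2.
{\em ACM Transactions on Algorithms} 5(2), 2009.

\bibitem{FGKS}
S.~Fiorini, M.~Gro{\ss}, J.~K\"onemann, and L.~Sanit\`a.
Approximating weighted tree augmentation via Chv\'atal--Gomory cuts.
In {\em SODA}, 2018. arXiv:1702.05567.

\bibitem{FJ}
G.~N. Frederickson and J.~J\'aJ\'a.
Approximation algorithms for several graph augmentation problems.
{\em SIAM Journal on Computing} 10(2), 1981.

\bibitem{GKZ}
F.~Grandoni, C.~Kalaitzis, and R.~Zenklusen.
Improved approximation for tree augmentation: saving by rewiring.
In {\em STOC}, 2018. arXiv:1804.02242.

\bibitem{K}
G.~Kortsarz.
A $4/3$ ratio approximation algorithm for the Tree Augmentation Problem by deferred local-ratio and climbing.
arXiv:2601.09219, 2026.

\bibitem{KN}
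G.~Kortsarz and Z.~Nutov.
A simplified $1.5$-approximation algorithm for augmenting edge-connectivity of a graph from 1 to 2.
{\em ACM Transactions on Algorithms} 12(2), Article~23, 2016. arXiv:1507.02799.

\bibitem{N}
H.~Nagamochi.
An approximation for finding a smallest $2$-edge-connected subgraph containing a specified spanning tree.
{\em Discrete Applied Mathematics} 126, 2003.

\bibitem{TZ1}
V.~Traub and R.~Zenklusen.
A better-than-$2$ approximation for weighted tree augmentation.
In {\em FOCS}, 2021. arXiv:2104.07114.

\bibitem{TZ2}
V.~Traub and R.~Zenklusen.
Local search for weighted tree augmentation and Steiner tree.
In {\em SODA}, 2022. arXiv:2107.07403.

\end{thebibliography}

\end{document}
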